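# A uniformly convergent algorithm for the pointers of the FGKLS equation and the sharp delay of its perturbation series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary states, or pointers, of a weakly dissipative $d$-level system governed by the Franke–Gorini–Kossakowski–Lindblad–Sudarshan (FGKLS) equation. Andrianov, Ioffe, Izotova and Novikov proposed an order-by-order algorithm for them, leaving its solvability and convergence open. For a non-degenerate Hamiltonian we give a scheme that is solvable at every order and always returns density matrices. It converges geometrically to all extreme pointers once the dissipation rate is at most $1/20$ of the least level spacing. Its error bound is relative and independent of the relaxation gap. For an arbitrary Hamiltonian we show that a coefficient of the original series is correct if it survives $d^2-d$ further steps. This number is optimal for every $d$ when a Lamb shift is allowed. In particular, the largest possible exponent of the relaxation time in the inverse coupling is $d^2-d+1$.

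## 1 Introduction

The states in which an environment leaves a quantum system determine both the outcome of decoherence and what can be prepared by engineered dissipation. For a Markovian environment, the evolution is given by the FGKLS equation [1],

$$
\dot\rho=\mathcal L_\epsilon\rho=-i[H+\epsilon V,\rho]+\epsilon\sum_a\Big(L_a\rho L_a^\dagger-\tfrac12\{L_a^\dagger L_a,\rho\}\Big). \tag{1}
$$

Here $\epsilon>0$ measures the coupling, and the Hermitian operator $V$ is a possible Lamb shift. The Hilbert space has finite dimension $d\ge2$. Density matrices with $\mathcal L_\epsilon\rho=0$ are called **pointers**.

Andrianov, Ioffe, Izotova and Novikov [2] expanded the pointers in powers of $\epsilon$, with $V=0$. Each step of their algorithm is a singular linear system. They observed that such a system might have no solution, and they gave no convergence proof or error estimate.

Related expansions and resummations appear in [3, 4]. Carlen, Huse and Lebowitz [5] proved convergence of the analogous series near the Zeno limit, assuming that the leading effective generator is ergodic and gapped. Linck [6] obtained bounds uniform in time for a gapped unperturbed generator with a unique stationary state, with constants involving inverse decay rates. Finite-time bounds for the secular approximation are given in [7]. Pointers have also been related to classical Markov chains through quantum trajectories [8] and in the Zeno limit [9].

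Compared with these works, our first scheme needs neither ergodicity nor a lower bound on any decay rate, and it controls every probability to relative accuracy. For the power series, we determine exactly how late a wrong coefficient can be detected. The upper bound uses standard tools of analytic perturbation theory [10, 11], and the main work lies in attaining it. We are not aware of earlier versions of the uniform estimate or of the sharp bound.

Sect. 2 fixes the notation. Sect. 3 gives the schemes for non-degenerate and degenerate Hamiltonians, summarized in Theorems 1 and 2. Sect. 4 contains three examples in which the algorithm of [2] can fail. The last one proves optimality (Theorem 3). Open questions are listed in the Conclusion.

## 2 Preliminary steps

With $\Gamma=\epsilon\sum_aL_a^\dagger L_a$ and $K=-i(H+\epsilon V)-\Gamma/2$, Eq. (1) reads

$$
\mathcal L_\epsilon\rho=K\rho+\rho K^\dagger+\epsilon\sum_aL_a\rho L_a^\dagger . \tag{2}
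$$

We regard $\mathcal L_\epsilon=\mathcal L_0+\epsilon\mathcal L_1$ as an operator on the real space of Hermitian matrices. Its semigroup contracts the trace norm. Hence the time average

$$
\mathcal P_\epsilon=\lim_{T\to\infty}\frac1T\int_0^Te^{t\mathcal L_\epsilon}\,dt
$$

exists and projects onto the kernel of $\mathcal L_\epsilon$ along its range. It maps states to pointers, so the pointers span the kernel.

Let $E_j$ be the eigenvalues of $H$. Let $\Pi$ retain the matrix elements with $E_j=E_k$ in the energy basis and delete the others. For $\rho=\sum_s\epsilon^s\rho_s$ and $\rho_{-1}=0$, **step $s$** of the algorithm of [2] is

$$
\mathcal L_0\rho_s=-\mathcal L_1\rho_{s-1},\qquad \Pi\mathcal L_1\rho_s=0,\qquad \operatorname{Tr}\rho_s=\delta_{s0}. \tag{3}
$$

The range of $\mathcal L_0$ is the kernel of $\Pi$. Therefore, given the trace conditions, steps $0,\dots,s$ hold exactly when some traceless $\rho_{s+1}$ satisfies

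$$
\mathcal L_\epsilon\sum_{m\le s+1}\epsilon^m\rho_m=O(\epsilon^{s+2}). \tag{4}
$$

We also need classical rates $T_{jk}\ge0$ for jumps $k\to j$. A vector $p$ is stationary if $\sum_kT_{jk}p_k=\sum_kT_{kj}p_j$ for all $j$. A *closed class* is a minimal nonempty set of indices that no jump leaves. Each closed class carries a stationary vector that is strictly positive on it and unique up to scale. These vectors generate the cone of nonnegative stationary vectors.

The diagonal matrix with entries $p_j$ is written $\hat p$, and $\circ$ is the entrywise product. Inequalities between vectors or rate matrices are entrywise. All other matrix inequalities refer to the positive semidefinite order.

## 3 The schemes of calculation of FGKLS pointers

### 3.1 Non-degenerate Hamiltonian

Fix $\epsilon$. Let $\omega>0$ be the least level spacing of $H+\epsilon V$, and assume

$$
0<g:=\|\Gamma\|/\omega\le 1/20 . \tag{5}
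$$

Put $\eta=4g$ and $q=2\eta/(1-\eta)$, so that $q\le10g\le1/2$.

**The basis.** We work in the eigenbasis of $K$. First add one more Lindblad operator, $(\|\Gamma\|/10\epsilon)^{1/2}I$. This leaves $\mathcal L_\epsilon$ unchanged and shifts $K$ by $-\|\Gamma\|/20$. In this subsection $K$ and all sums over $a$ include the new operator, while $\Gamma$ keeps its original meaning.

Up to a real multiple of $I$, the matrix $K$ differs from $-i(H+\epsilon V)$ by at most $\|\Gamma\|/4$ in norm. By the Bauer–Fike theorem and continuity, it has simple eigenvalues $-ix_j-\gamma_j/2$ with

$$
x_{j+1}-x_j\ge\omega':=\omega(1-g/2).
$$

Taking the expectation of $K+K^\dagger$ in an eigenvector gives $0.1\|\Gamma\|\le\gamma_j\le1.1\|\Gamma\|$.

Let the columns of $S$ be unit eigenvectors of $K$, and define

$$
\ell_a=\sqrt\epsilon\,S^{-1}L_aS,\qquad \Phi(r)=\sum_a\ell_ar\ell_a^\dagger,\qquad R_{jk}=\sum_a|(\ell_a)_{jk}|^2 .
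$$

For $\rho=SrS^\dagger$, the generator (2) becomes

$$
(\tilde{\mathcal L}r)_{jk}=\Phi(r)_{jk}-\frac{r_{jk}}{C_{jk}},\qquad C_{jk}=\frac1{i(x_j-x_k)+(\gamma_j+\gamma_k)/2}. \tag{6}
$$

The diagonal part of the Hermitian matrix $C$ is $D=\operatorname{diag}(1/\gamma_j)$.

**Two inequalities.** The Montgomery–Vaughan inequality [12] states that, for real $x_j$ separated by at least $\omega'$, the matrix with zero diagonal and off-diagonal entries $1/(x_j-x_k)$ has norm at most $\pi/\omega'$.

For $j\ne k$, the entry $C_{jk}$ differs from $[i(x_j-x_k)]^{-1}$ by at most $\gamma_{\max}/(x_j-x_k)^2$. These bounds have row and column sums at most $\pi^2\gamma_{\max}/(3\omega'^2)$. With $\theta=\pi\gamma_{\max}/\omega'\le3.6g$, we get

$$
\|D^{-1/2}(C-D)D^{-1/2}\|\le\theta+\theta^2/3\le\eta .
$$

Consequently,

$$
C=(1-\eta)D+B,\qquad 0\le B\le2\eta D. \tag{7}
$$

Next let $G=S^\dagger S$ and $Y=\sum_a\ell_a^\dagger G\ell_a\ge0$. The identity $K+K^\dagger=-\epsilon\sum_aL_a^\dagger L_a$ gives the Bell–Steinberger relation $G=\bar C\circ Y$. Since $G_{kk}=1$, we have $Y_{kk}=\gamma_k$. The Schur product theorem and (7) then give $G\ge(1-\eta)D\circ Y=(1-\eta)I$. Inserting this in the definition of $Y_{kk}$ yields

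$$
\sum_jR_{jk}\le\frac{\gamma_k}{1-\eta}. \tag{8}
$$

**Exact reduction to a classical chain.** We use (7) in the manner of Nummelin's splitting of a Markov kernel [13]. The map $\mathcal Br=B\circ\Phi(r)$ preserves positivity. For $p\ge0$, Eq. (7) gives $\mathcal B\hat p\le2\eta\,\widehat{DRp}$, and by induction

$$
0\le\mathcal B^m\hat p\le(2\eta)^m\,\widehat{(DR)^mp}. \tag{9}
$$

By (8), $DR$ has norm at most $1/(1-\eta)$ with respect to $\sum_j\gamma_j|p_j|$. Every Hermitian matrix lies between two multiples of $I$, so $\mathcal B^m=O(q^m)$. Thus $(1-\mathcal B)^{-1}=\sum_m\mathcal B^m$ exists and preserves positivity.

Define rate matrices by

$$
(W^{(m)}p)_j=\Phi(\mathcal B^m\hat p)_{jj},\qquad W^{[s]}=\sum_{m\le s}W^{(m)},\qquad W=\sum_{m\ge0}W^{(m)}. \tag{10}
$$

They satisfy

$$
W^{(0)}=R,\qquad 0\le W^{(m)}\le(2\eta)^mR(DR)^m . \tag{11}
$$

Every jump allowed by $W$ is therefore a succession of jumps allowed by $R$. It follows that $R$, $W^{[s]}$ and $W$ have the same closed classes.

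Take $r=(1-\mathcal B)^{-1}\hat p$, that is,

$$
r=\hat p+C\circ\Phi(r)-(1-\eta)D\circ\Phi(r).
$$

Dividing entrywise by $C$ shows that $\tilde{\mathcal L}r$ is diagonal, with entries

$$
(\tilde{\mathcal L}r)_{jj}=(1-\eta)(Wp)_j-\gamma_jp_j. \tag{12}
$$

These entries sum to zero for every $p$, because the evolution preserves the trace and $G_{jj}=1$. Hence $(1-\eta)\sum_jW_{jk}=\gamma_k$, and (12) vanishes exactly when $p$ is stationary for $W$.

Conversely, a pointer satisfies $r=C\circ\Phi(r)$, so $(1-\mathcal B)r=\hat p$ with $p_j=(1-\eta)r_{jj}\ge0$. Thus

$$
p\longmapsto S\big[(1-\mathcal B)^{-1}\hat p\big]S^\dagger
$$

is a linear bijection from the nonnegative stationary vectors of $W$ onto the unnormalized pointers.

**The scheme.** The approximation of order $s$ is obtained as follows.

- Diagonalize the $d\times d$ matrix $K$ and find the closed classes of $R$.
- Compute $W^{[s]}$ from (10).
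- On each closed class, find the positive stationary vector $p'$ of $W^{[s]}$. It always exists.
- Put $r^{[s]}=\sum_{m\le s}\mathcal B^m\hat p'$ and normalize $Sr^{[s]}S^\dagger$ to unit trace. Call the result $\rho^{[s]}$.

**The error.** We compare probability fluxes across cuts. For related classical perturbation bounds, see [14].

Fix a closed class, and let $p$ be its positive stationary vector for $W$. From (12) and $R\le W$,

$$
DRp\le p/(1-\eta). \tag{13}
$$

Split the class into nonempty parts $A$ and $A'$. For rates $T$, write $F(T,p)=\sum_{k\in A,\,j\in A'}T_{jk}p_k$, and let $F'(T,p)$ be the flux in the opposite direction. The two are equal when $p$ is stationary for $T$.

The quantity $F(R(DR)^m,p)$ is a sum over paths of $m+1$ jumps from $A$ to $A'$. At least one jump of each path goes from $A$ to $A'$. Fix its position, sum over the earlier jumps by (13), and sum over the later ones by (8). Each of the $m+1$ positions contributes at most $(1-\eta)^{-m}F(R,p)$. By (11), $F(W^{(m)},p)\le(m+1)q^mF(R,p)$, and so

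$$
F(W,p)\le(1+\delta_s)F(W^{[s]},p),\qquad \delta_s:=\sum_{m>s}(m+1)q^m\le(2s+6)q^{s+1}.
$$

Let $a>b$ be neighbouring values among the ratios $p'_j/p_j$, and take $A=\{j:p'_j/p_j\ge a\}$. Then

$$
\begin{aligned}
aF(W^{[s]},p)&\le F(W^{[s]},p')=F'(W^{[s]},p')\\
&\le bF'(W,p)=bF(W,p)\le b(1+\delta_s)F(W^{[s]},p).
\end{aligned}
$$

The flux is positive because $A$ is not closed, so $a\le(1+\delta_s)b$. There are at most $d$ different ratios. After rescaling $p'$, we obtain

$$
p\le p'\le(1+\delta_s)^{d-1}p .
$$

For $r=(1-\mathcal B)^{-1}\hat p$ this gives $r^{[s]}\le(1+\delta_s)^{d-1}r$. In the other direction, (9) and (13) give $\mathcal B^m\hat p\le q^m\hat p$, whence

$$
r\le r^{[s]}+\delta_s\hat p\le(1+\delta_s)r^{[s]}.
$$

Normalizing the traces completes the proof of our first result.

**Theorem 1.** *Assume (5). The extreme pointers are in one-to-one correspondence with the closed classes of $R$, and every pointer is a convex combination of them. For each extreme pointer $\rho$ and every $s\ge0$, the scheme produces a density matrix satisfying*

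$$
(1+\delta_s)^{-d}\rho\le\rho^{[s]}\le(1+\delta_s)^{d}\rho,\qquad \delta_s\le(2s+6)(10g)^{s+1}. \tag{14}
$$

Thus every measurement probability, however small, is obtained to relative accuracy $\tau<1$ at order $s=O(\log(d/\tau))$.

### 3.2 Degenerate Hamiltonian

Now allow arbitrary multiplicities $d_\alpha$ of the eigenvalues of $H$, and return to the power series (3). The rank of $\mathcal L_0$ is

$$
n=d^2-\sum_\alpha d_\alpha^2\le d^2-d .
$$

A parameter left free at one step may be fixed by a later step. Call $\rho_0,\dots,\rho_s$ *correct* if they begin a convergent series that solves $\mathcal L_\epsilon\rho=0$ and $\operatorname{Tr}\rho=1$. The **delay** $\mu$ is the least nonnegative integer such that, for every $s$, every solution of steps $0,\dots,s+\mu$ has correct $\rho_0,\dots,\rho_s$.

We use the Smith normal form over the ring of convergent real power series:

$$
\mathcal L_\epsilon=\mathcal U(\epsilon)\operatorname{diag}(\epsilon^{\nu_1},\dots,\epsilon^{\nu_m},0,\dots,0)\,\mathcal V(\epsilon). \tag{15}
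$$

Here $\mathcal U$ and $\mathcal V$ are analytic and invertible at zero. Every $m\times m$ minor of $\mathcal L_\epsilon$ is divisible by $\epsilon^{\sum\nu_i}$, and one of them is a nonzero polynomial of degree at most $m$. Hence $\sum\nu_i\le m$. Exactly $n$ of the exponents vanish, so

$$
\sum_{\nu_i\ge1}(\nu_i-1)\le n,\qquad\text{and thus}\qquad\nu_i\le n+1 . \tag{16}
$$

Suppose that steps $0,\dots,s+n$ hold. By (4), there is a polynomial $\rho(\epsilon)$ with these coefficients and $\mathcal L_\epsilon\rho=O(\epsilon^{s+n+2})$. By (16), the first $m$ components of $\mathcal V\rho$ are $O(\epsilon^{s+1})$. Replacing them by zero gives an exact analytic solution that differs from $\rho$ by $O(\epsilon^{s+1})$. Dividing by its trace preserves this property. Therefore $\mu\le n$.

Positivity follows by a standard argument. Eq. (15) supplies analytic bases for the kernel and the range, which are complementary for small $\epsilon>0$. So $\mathcal P_\epsilon$ is meromorphic at zero. It is bounded for $\epsilon>0$ and hence analytic. For each state $\sigma$, the series $\mathcal P_\epsilon\sigma$ then converges, solves all steps, and consists of pointers.

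Finally, (15) and (16) give $\sigma-\mathcal P_\epsilon\sigma=\mathcal L_\epsilon Z$ with $Z=O(\epsilon^{-n-1})$. The average of $e^{t\mathcal L_\epsilon}\sigma$ over $[0,T]$ differs from $\mathcal P_\epsilon\sigma$ by $(e^{T\mathcal L_\epsilon}Z-Z)/T$. We have proved the following.

**Theorem 2.** *For any $H$, $V$ and $L_a$, the joint linear system of steps $0,\dots,s+n$ is solvable, and each of its solutions has correct $\rho_0,\dots,\rho_s$. For small $\epsilon$, every pointer is a value of a convergent series of pointers. The time average over $[0,T]$ of any evolving state lies within $O(\epsilon^{-n-1}/T)$ of a pointer.*

The repaired scheme is therefore:

- Solve steps $0,\dots,s+n$ together, keeping all free parameters.
- Retain $\rho_0,\dots,\rho_s$ and discard the remaining coefficients.

## 4 Examples

Lower bounds on the delay will come from one observation. Let $H$ be non-degenerate and let there be a single Lindblad operator $L$. Suppose that a vector $\phi(\epsilon)$ with $\|\phi(0)\|=1$ and scalars $\chi(\epsilon),\kappa(\epsilon)$, all analytic in real $\epsilon$, satisfy

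$$
(L-\chi)\phi=O(\epsilon^k),\qquad (K-\kappa)\phi=O(\epsilon^k),\qquad k\ge1. \tag{17}
$$

The generator (2) is unchanged if $L$ and $K$ are replaced by

$$
L'=L-\chi,\qquad K'=K+\epsilon\bar\chi L-\epsilon|\chi|^2/2 .
$$

The vector $\phi$ is an eigenvector of $K'$ up to $O(\epsilon^k)$, and the eigenvalues of $K'$ stay separated as $\epsilon\to0$. Applying the spectral projection and normalizing gives an exact analytic unit eigenvector $\phi'$, with eigenvalue $\kappa'$ and $L'\phi'=O(\epsilon^k)$. For $\rho=|\phi'\rangle\langle\phi'|$,

$$
\mathcal L_\epsilon\rho=2(\operatorname{Re}\kappa')\rho+\epsilon L'\rho L'^\dagger=O(\epsilon^{2k+1}), \tag{18}
$$

because the second term has this order and the total trace is zero. By (4), $\rho$ solves steps $0,\dots,2k-1$. This proves:

**Criterion.** *If (17) holds, and the pointer is unique for small $\epsilon>0$ and does not tend to $|\phi(0)\rangle\langle\phi(0)|$, then $\mu\ge2k$.*

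### 4.1 First example: three levels

Take distinct energies, $V=0$ and

$$
L=|1\rangle\langle1|+|1\rangle\langle2|+|3\rangle\langle2|+|3\rangle\langle3| .
$$

Step 0 allows $\rho_0=\operatorname{diag}(a,0,1-a)$ with any $a$.

To apply Sect. 3.1, put $\omega_j=E_j-E_2$. To first order, the off-diagonal entries of $S$ are $-\frac{i\epsilon}2(L^\dagger L)_{jk}/(E_k-E_j)$. The leading rates are

$$
R_{12}\simeq R_{32}\simeq\epsilon,\qquad R_{21}\simeq R_{31}\simeq\frac{\epsilon^3}{4\omega_1^2},\qquad R_{23}\simeq R_{13}\simeq\frac{\epsilon^3}{4\omega_3^2}.
$$

There is one closed class. Theorem 1 with $s=0$ shows that the pointer is unique and that its limit has

$$
a=\frac{\omega_1^2}{\omega_1^2+\omega_3^2}. \tag{19}
$$

This value depends on the energies, which do not enter step 0. By Theorem 2, every other choice of $a$ ends in an unsolvable step. The failure anticipated in [2] does occur.

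Now add a second Lindblad operator $\beta|3\rangle\langle1|$. For every $\beta\ne0$, step 0 has the unique solution $|3\rangle\langle3|$. At fixed small $\epsilon$, however, compactness and uniqueness show that the exact pointer tends as $\beta\to0$ to the one just found. The zeroth order of [2] can thus have an error of order one at arbitrarily small $g$, even when it is unique. That series obeys no bound of the form (14).

### 4.2 Second example: oscillator with a trap

Let $d\ge3$ and $k=d-2$. Take oscillator levels $|0\rangle,\dots,|k\rangle$, with projector $I_k$ and truncated annihilation operator $a$, and one further level $|*\rangle$. Set

$$
H=a^\dagger a-|*\rangle\langle*|,\qquad V=0,\qquad L=I_k+a+|*\rangle\langle k| .
$$

The truncated coherent state

$$
\phi=\sum_{m\le k}\frac{\alpha^m}{\sqrt{m!}}|m\rangle,\qquad \alpha=-\frac{\epsilon}{\epsilon+2i},
$$

obeys $a\phi=\alpha\phi+O(\epsilon^{k+1})$ and $\langle k|\phi\rangle=O(\epsilon^k)$. Since $i\alpha+\epsilon(1+\alpha)/2=0$, it satisfies (17) with $\chi=1+\alpha$ and $\kappa=-\epsilon\chi/2$.

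The null space of any pointer $\rho$ is invariant under $K^\dagger$. Indeed, if $\rho u=0$, then $\langle u|\mathcal L_\epsilon\rho|u\rangle=0$ gives $\rho L^\dagger u=0$, and $(\mathcal L_\epsilon\rho)u=0$ then gives $\rho K^\dagger u=0$.

Here $0=\langle*|\mathcal L_\epsilon\rho|*\rangle=\epsilon\rho_{kk}$, so the null space contains $|k\rangle$. On the oscillator levels, $K^\dagger$ is tridiagonal with nonzero neighbouring entries, so the null space contains all these levels. The only pointer is $|*\rangle\langle*|$, and the criterion gives

$$
\mu\ge2d-4 .
$$

The delay is therefore unbounded already in the setting of [2], with a single Lindblad operator.

### 4.3 Third example: the largest possible delay

Put $N=d(d-1)/2$. We shall construct real symmetric matrices $H,V$, with $H$ non-degenerate, and a unit vector $v$. The unit eigenvectors $\psi_j(\epsilon)$ of $H+\epsilon V$ will satisfy

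$$
\langle v|\psi_1(\epsilon)\rangle^2=c\,\epsilon^{2N}(1+O(\epsilon)),\quad c>0,\qquad\quad \langle v|\psi_j(0)\rangle\ne0\quad(j\ge2). \tag{20}
$$

We first build the Riemann surface of the eigenvalues, then a function on it that will give the squared overlaps, and finally the matrices. The last step is a version of the known construction of definite determinantal representations [15]. Geometrically, (20) asks that a hyperbolic curve and an interlacing curve meet at only one point; real contact points of such curves are studied in [16]. Encoding orders of poles by an integer flow on a graph is an idea from the theory of degenerating curves [17].

#### 4.3.1 The surface

Choose real affine functions $y_1(z),\dots,y_d(z)$ with distinct slopes, such that their crossing points $c_e$, indexed by the $N$ pairs $e=\{j,k\}$, are distinct and nonzero. Choose $b>0$ so that the discs $\Delta_e=\{|z-c_e|<2b\}$ have disjoint closures that avoid $0$. For small parameters $\sigma_e$, consider

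$$
\prod_j(x-y_j)-\sum_e\sigma_e\prod_{i\notin e}(x-y_i)=0 . \tag{21}
$$

Wherever $y_j$ stays a fixed distance from the other $y_i$, Rouché's theorem gives a simple holomorphic root, uniformly close to $y_j$:

$$
x_j=y_j+\sum_{k\ne j}\frac{\sigma_{\{j,k\}}}{y_j-y_k}+O(|\sigma|^2). \tag{22}
$$

In $\Delta_e$ this accounts for the $d-2$ roots with index outside $e=\{j,k\}$. The remaining two solve a monic quadratic with holomorphic coefficients. Near the boundary of the disc, its discriminant is $(x_j-x_k)^2$. By (22), the part of the discriminant linear in $\sigma$ is $4\sigma_e$ plus a holomorphic multiple of $z-c_e$.

By Weierstrass preparation, the discriminant equals a zero-free function times $(z-\alpha_e)^2+4t_e$, where $\alpha_e$ and $t_e$ are real-analytic in $\sigma$. Evaluation at $c_e$ gives

$$
\alpha_e=c_e+O(|\sigma|),\qquad t_e=\frac{\sigma_e}{(y_j'-y_k')^2}+O(|\sigma|^2).
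$$

By the inverse function theorem, we may use the $t_e$ as independent parameters. We take all of them small and positive. All roots of (21) are then real and simple for real $z$.

The Riemann surface $X$ of (21) consists of $d$ copies of the $z$-sphere. Sheets $j$ and $k$ are glued crosswise along the slit joining $\alpha_e\pm2i\sqrt{t_e}$. The surface is connected and has $2N$ simple branch points, so its genus is $N-d+1$. The function $x$ has poles only over $z=\infty$, and they are at most simple. Denote by $P$ the point $z=0$ of sheet 1.

#### 4.3.2 The overlap function

We now choose the $t_e$ so that $X$ carries a meromorphic function $w$ with three properties:

- its only zero is $P$, of order $2N$;
- its only poles are the branch points, and they are simple;
- it is positive over real $z$, except at $P$.

On the sphere cut along slit $e$, define

$$
\tau_e=\sqrt{(z-\alpha_e)^2+4t_e},\qquad \zeta_e=\tfrac12(z-\alpha_e+\tau_e),\qquad \xi_e=\tfrac12(z-\alpha_e-\tau_e),
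$$

with $\tau_e\sim z$ at infinity. Then $\zeta_e\xi_e=-t_e$ and $|\xi_e|\le\sqrt{t_e}$. Crossing the slit reverses the sign of $\tau_e$ and exchanges $\zeta_e$ with $\xi_e$. For real $z\ne\alpha_e$, the numbers $\zeta_e$ and $\tau_e$ have the same sign.

Introduce odd integers $J_{jk}=-J_{kj}$ by

$$
J_{j1}=2(d-j)+1\quad(j\ge2),\qquad J_{jk}=1\quad(j>k\ge2).
$$

They are positive for $j>k$ and satisfy

$$
\sum_{k\ne j}J_{jk}=d-1-2N\delta_{j1}. \tag{23}
$$

For $e=\{j,k\}$ with $j>k$, write $J_e=J_{jk}$ and set

$$
\varphi_{jk}=\frac{\zeta_e^{J_e}}{\tau_e}\exp\big(h_e(\xi_e)\big),\qquad \varphi_{kj}=\frac{\zeta_e^{-J_e}}{\tau_e}\exp\big(-h_e(\xi_e)\big).
$$

The $h_e$ are real power series without constant term, convergent in $|\xi|<b$, which remain to be chosen. With a large constant $M$, define $w$ on sheet $j$ by

$$
w_j(z)=\exp(Mj)\,z^{2N\delta_{j1}}\prod_{k\ne j}\varphi_{jk}(z). \tag{24}
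$$

By (23), each $w_j$ is finite and nonzero at infinity. Since the $J_e$ are odd, it has the required sign. Its zeros and singularities are also the required ones, because $\tau_e$ is a local coordinate at each end of slit $e$. It remains to match the functions $w_j$ across the slits.

In $\Delta_e$, write $w_j=\varphi_{jk}\exp(Mj+f_{je})$ and $w_k=\varphi_{kj}\exp(Mk+f_{ke})$. The factors collected in $\exp f_{je}$ are holomorphic and zero-free there, and positive on the real diameter. So $f_{je}$ is a well-defined holomorphic function, real on that diameter, and the same holds for $f_{ke}$.

As $J_e$ is odd, continuation across the slit turns $\varphi_{kj}$ into $t_e^{-J_e}\zeta_e^{J_e}\tau_e^{-1}\exp(-h_e(\zeta_e))$. The two sheets therefore match if

$$
f_{ke}-f_{je}=J_e\log t_e+M(j-k)+h_e(\zeta_e)+h_e(\xi_e). \tag{25}
$$

We solve (25) first up to an additive constant, and then adjust the constant.

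*Choice of $h_e$.* Let $u=(u_e)$ be a tuple of bounded holomorphic functions on the discs $\Delta_e$, real on the real axis, with the supremum norm. For small $t$, the function $u_e(\alpha_e+\zeta-t_e/\zeta)$ is holomorphic on $t_e/b\le|\zeta|\le b$ and invariant under $\zeta\mapsto-t_e/\zeta$. Its Laurent expansion has the form

$$
u_e=u_e^{(0)}+\sum_{m\ge1}u_e^{(m)}(\zeta_e^m+\xi_e^m),\qquad |u_e^{(m)}|\le\|u\|\,b^{-m},
$$

with real coefficients. Put $h_e(\xi)=\sum_{m\ge1}u_e^{(m)}\xi^m$. On the whole cut sphere,

$$
|h_e(\xi_e)|\le\|u\|\frac{\sqrt{t_e}}{b-\sqrt{t_e}} .
$$

With these $h_e$, the left sides of (25) form a tuple $u^*+\mathcal Tu$. The term $u^*$ comes from the explicit factors in (24). It is bounded uniformly for small $t$, since $\zeta_{e'}$ and $\tau_{e'}$ tend to $z-c_{e'}$ uniformly on $\Delta_e$ for $e'\ne e$. The linear operator $\mathcal T$ comes from the terms $\pm h_{e'}(\xi_{e'})$ and has norm $O(\max_e\sqrt{t_e})$.

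Both $u^*$ and $\mathcal T$ are norm-continuous in $t$. For $\mathcal T$ this follows from Cauchy's formula on $|\zeta|=b$, whose image lies in a fixed compact subset of $\Delta_e$.

Hence, for all sufficiently small positive $t_e$, the equation $u=u^*+\mathcal Tu$ has a unique solution $u(t)$. It is continuous in $t$ and independent of $M$, and $\|u(t)\|\le c_0$ for a constant $c_0$.

*Choice of $t_e$.* For this solution, (25) reduces to $N$ real equations,

$$
\log t_e=\frac{u_e^{(0)}(t)-M(j-k)}{J_e}. \tag{26}
$$

Consider the box $|J_e\log t_e+M(j-k)|\le c_0$ in the variables $\log t_e$. Since $J_e>0$ and $j>k$, for large $M$ it lies in the region of small $t$. The right side of (26) maps the box continuously into itself. Brouwer's theorem provides a solution, and $w$ is constructed.

#### 4.3.3 The matrices and the pointer

Consider the meromorphic functions on $X$ whose only possible pole is $P$, of order at most $N$. By Riemann's inequality, they form a complex space of dimension at least $N-(N-d+1)+1=d$. Complex conjugation on each sheet is an antiholomorphic involution of $X$ that fixes $P$. Hence the functions that are real over real $z$ form a real space $\mathcal H$ of the same dimension.

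For $f,\tilde f\in\mathcal H$, the product $wf\tilde f$ has at most simple poles at the branch points and no other poles. Its sum over the sheets is single-valued in $z$ and bounded at infinity. Near a branch value $z_0$ this sum is $O(|z-z_0|^{-1/2})$, so the singularity is removable. The sum is therefore constant. With an extra factor $x$, the same argument gives a polynomial of degree at most one. We may thus define

$$
\langle f|\tilde f\rangle=\sum_jw_jf_j\tilde f_j,\qquad \langle f|(H+zV)|\tilde f\rangle=\sum_jx_jw_jf_j\tilde f_j . \tag{27}
$$

The first form is positive definite, because $w$ is positive over real $z\neq0$. The second then defines real symmetric operators $H$ and $V$ on $\mathcal H$.

For small real $z\ne0$, the map $f\mapsto(\sqrt{w_j(z)}\,f_j(z))_{j}$ is an isometry of $\mathcal H$ into $\mathbb R^d$. It follows that $\dim\mathcal H=d$. By (27), this map turns $H+zV$ into $\operatorname{diag}(x_j(z))$. Letting $z\to0$ shows that $H$ has the distinct eigenvalues $x_j(0)$.

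Let $v$ be the normalized constant function. Then

$$
\langle v|\psi_j(z)\rangle^2=\frac{w_j(z)}{\langle1|1\rangle},
$$

which proves (20).

Now complexify $\mathcal H$ and take the single Lindblad operator $L=|v\rangle\langle v|$. By (20), the analytic eigenvector $\phi=\psi_1(\epsilon)$ satisfies (17) with $\chi=0$, $\kappa=-ix_1(\epsilon)$ and $k=N$.

To find the pointers, note that for Hermitian $\rho$

$$
\operatorname{Tr}(\rho\,\mathcal L_\epsilon\rho)=-\tfrac\epsilon2\,\|[L,\rho]\|_{\rm HS}^2 .
$$

A pointer thus commutes with $L$, and then also with $H+\epsilon V$. It is diagonal in the basis $\psi_j(\epsilon)$ and has $v$ as an eigenvector. For small $\epsilon>0$, all components of $v$ in this basis are nonzero, so the pointer is $I/d$.

The criterion gives $\mu\ge2N$, and Theorem 2 gives the reverse inequality. Together with (18) and the contractivity of the semigroup, this proves our last result.

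**Theorem 3.** *For every $d\ge2$ there are a non-degenerate $H$, a Lamb shift $V$ and a single rank-one projector $L$ with the following properties. For small $\epsilon>0$ the only pointer is $I/d$. The delay is exactly $d^2-d$. There are pure states $\rho(\epsilon)$ and a constant $c_1$ such that*

$$
\|e^{t\mathcal L_\epsilon}\rho(\epsilon)-\rho(\epsilon)\|_1\le c_1\,t\,\epsilon^{\,d^2-d+1}\qquad\text{for all }t\ge0 .
$$

*Hence the bounds $d^2-d$ on the delay and $d^2-d+1$ on the exponent of the time-averaged relaxation, given by Theorem 2, are optimal in every dimension.*

For $d=3$, an instance can be checked by hand:

$$
H+\epsilon V=\begin{pmatrix}0&\epsilon&-\epsilon\\ \epsilon&-1&1\\ -\epsilon&1&0\end{pmatrix},\qquad v=\begin{pmatrix}0\\0\\1\end{pmatrix},\qquad \phi=\begin{pmatrix}1\\ \epsilon\\0\end{pmatrix}.
$$

Here $L\phi=0$ and $(H+\epsilon V-\epsilon^2)\phi=(0,-\epsilon^3,0)^T$, so (17) holds with $k=3$. The vectors $(H+\epsilon V)^mv$, $m=0,1,2$, have determinant $\epsilon^3$, so no eigenvector is orthogonal to $v$ for $\epsilon>0$. Thus a pure state passes steps $0,\dots,5$, although the only pointer is $I/3$.

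## 5 Conclusion

For a non-degenerate Hamiltonian and $\|\Gamma\|\le\omega/20$, the pointer problem is exactly equivalent to a classical Markov chain on $d$ states. The rates are sums of nonnegative terms, and truncating these sums gives density matrices with the relative error (14), however slowly the system relaxes.

For an arbitrary Hamiltonian, the algorithm of [2] becomes solvable and convergent once each coefficient is tested against $d^2-d$ further steps, and no smaller number works for all equations (1). The corresponding relaxation time is of order $\epsilon^{-(d^2-d+1)}$. For a classical $d$-state chain with rates affine in $\epsilon$, the count of minors in Sect. 3.2 limits the exponent to $d-1$, so the quadratic growth requires coherences.

Several questions remain. Our extremal example uses a Lamb shift; for $V=0$ we have shown only that the largest delay lies between $2d-4$ and $d^2-d$. We have no analogue of the uniform estimate (14) for degenerate Hamiltonians. Finally, condition (5) does not involve $d$, which suggests looking for an extension of the classical reduction to infinite-dimensional systems with uniformly separated levels.
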